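\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate{label={\normalfont (\roman*)},itemsep=0pt}
\renewcommand{\subset}{\subseteq}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\CC}[1]{\breve{\mathscr{C}}_{#1}}
\newcommand{\dc}[1]{\lceil #1\rceil}
\newcommand{\EXO}{For every connected graph $G$ and every set $U\subset V(G)$, exactly one of the following holds:}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainresult}{Theorem}
\newtheorem*{NNtheorem}{Theorem}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\begin{document}

\title[Duality theorems for undominating stars]{Duality theorems for undominating stars:\\ Short proofs}
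\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"urger and Kurkofka characterised the absence of undominating stars in two ways, by tough subgraphs and by star-decompositions. Both of their proofs rest on a tree-of-tangles theorem for infinite graphs.

We give short and self-contained proofs of both theorems. The tough subgraph is built in one step from spanning trees, and the star-decomposition comes from one maximal collection of disjoint connected sets. No ends, tangles or tree sets are needed.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A duality theorem for infinite graphs names two structures and asserts that they are \emph{complementary}: every graph under consideration has exactly one of them. B\"urger and Kurkofka proved such theorems for stars, for combs and for their combinations, in a series that begins with~\cite{BK1} and ends with~\cite{BK4}. We are concerned with the last of these combinations, the undominating stars.

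Let $U$ be a set of vertices in a graph $G$. By a \emph{star attached to} $U$ we mean a subdivision of an infinite star whose leaves belong to~$U$. A \emph{comb} consists of a ray, its \emph{spine}, and infinitely many disjoint finite paths that start on the spine and otherwise avoid it. These paths may be trivial, and the vertices in which they end are the \emph{teeth}. A star in $G$ is \emph{undominating} if no comb in $G$ has infinitely many of its leaves as teeth.

The set $U$ is \emph{tough in} $G$ if, for each finite $X\subset V(G)$, it meets only finitely many components of $G-X$. A graph $H$ is \emph{tough} if $V(H)$ is tough in~$H$. The first main result of~\cite{BK4} reads as follows:

\begin{customthm}{\ref{thm:tough}}
\EXO
\begin{enumerate}
\item some star in $G$ attached to $U$ is undominating;
\item $U$ is contained in a tough subgraph of $G$.
\end{enumerate}
\end{customthm}

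The second one replaces the subgraph with a decomposition of the whole graph:

\begin{customthm}{\ref{thm:star}}
\EXO
\begin{enumerate}
\item some star in $G$ attached to $U$ is undominating;
\item there is a tame star-decomposition of $G$ whose central part contains $U$ and in which each critical vertex set of $G$ lives in the part of a leaf.
\end{enumerate}
\end{customthm}

\noindent The terms used in (ii) are explained in Section~\ref{sec:star}.

The proofs in~\cite{BK4}, the only ones we know of, begin by arranging the critical vertex sets of $G$ into a tree set, using two theorems of Elm and Kurkofka~\cite{EK}. For Theorem~\ref{thm:tough}, a torso of this tree set is then imitated by paths chosen in a transfinite recursion. For Theorem~\ref{thm:star}, the tree set is turned into a star by means of corridors, parliaments, a representation theorem for tree sets~\cite{GK} and a technique of Carmesin~\cite{Carmesin}.

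We work instead with \emph{pockets}: vertex sets that avoid $U$ and have finite neighbourhood. For Theorem~\ref{thm:tough} we take all the vertices that lie in no pocket, and we join them up through spanning trees of the remaining components, using one component for each neighbourhood. For Theorem~\ref{thm:star} we take a maximal collection of disjoint connected sets that meet every pocket finitely and lie in none.

Several ideas are borrowed. From~\cite{BK4} we keep the reduction to toughness, the plan of extending a tough set by vertices of finite degree, and the grouping of components by their neighbourhoods. Lemma~\ref{lem:connector} is a variant of an argument about cofinal subtrees, see~\cite[Lemma~2.13]{BK1} and~\cite[Lemma~3.1]{KP}.

The closest later work is the \emph{envelope theorem} of Kurkofka and Pitz~\cite[Theorem~3.2]{KP}; see also~\cite{Pitz}, and see~\cite{KKP} for extensions of subgraphs of finite adhesion that imitate their torsos. Our proof of Theorem~\ref{thm:tough} needs neither envelopes nor finite adhesion. Theorem~\ref{thm:star} does call for finite adhesion, and Theorem~\ref{thm:technical}, which provides it, is a form of the envelope theorem. Our proof of it keeps the counting argument of~\cite{KP}. However, it treats spines of combs and centres of stars as one kind of object, and it dispenses with the star-comb lemma and with the construction of new stars and combs.

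The paper has three further sections. We prove Theorem~\ref{thm:tough} in Section~\ref{sec:tough} and Theorem~\ref{thm:star} in Section~\ref{sec:star}. Section~\ref{sec:overview} collects the results and shows that the two complementary structures can be made to coincide.

Our notation is that of~\cite{Diestel}. In particular, connected sets are non-empty, and $N(A)$ is the set of vertices of $G$ outside $A$ that have a neighbour in~$A$. We assume only Zorn's lemma and the existence of spanning trees.

\section{Tough subgraphs}\label{sec:tough}

\noindent Our aim in this section is the first of the two duality theorems:

\begin{mainresult}\label{thm:tough}
\EXO
\begin{enumerate}
\item some star in $G$ attached to $U$ is undominating;
\item $U$ is contained in a tough subgraph of $G$.
\end{enumerate}
\end{mainresult}

As in~\cite{BK4}, we compare each assertion with the toughness of $U$.

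\begin{lemma}\label{lem:translate}
A connected graph $G$ has an undominating star attached to $U\subset V(G)$ precisely when $U$ is not tough in $G$.
\end{lemma}

\begin{theorem}\label{thm:extend}
In any graph $G$, the vertex sets that are tough in $G$ are precisely those that are contained in tough subgraphs of $G$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:tough}]
By Lemma~\ref{lem:translate}, (i) says that $U$ is not tough in $G$. By Theorem~\ref{thm:extend}, (ii) says that it is.
\end{proof}

The lemma is routine, and we include a proof for completeness. Its first half is the argument from~\cite{BK4}. Its second half is the usual construction of a ray through nested components, cf.~\cite{DK}.

\begin{proof}[Proof of Lemma~\ref{lem:translate}]
Suppose that $X$ is finite and that $U$ meets infinitely many components of $G-X$. As $G$ is connected, some $x\in X$ has neighbours in infinitely many of these. Joining $x$ to $U$ through each of them, we obtain a star whose leaves lie in distinct components of $G-X$. Every comb has all but finitely many of its teeth in a single component of $G-X$, so this star is undominating.

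Now suppose that $U$ is tough in $G$, and let $L\subset U$ be infinite. It suffices to find a comb with teeth in~$L$. Start with $C_0:=G$ and any vertex $v_0$. Given a connected induced subgraph $C_n$ that has finite neighbourhood and meets $L$ infinitely, and given $v_n\in C_n$, let $P_n$ be a $v_n$--$L$ path in~$C_n$. The components of $C_n-P_n$ are components of $G-(N(C_n)\cup V(P_n))$. So they have finite neighbourhoods, and only finitely many of them meet~$L$. Let $C_{n+1}$ be one that meets $L$ infinitely, and pick an edge $w_nv_{n+1}$ with $w_n\in P_n$ and $v_{n+1}\in C_{n+1}$. The paths $P_n$ are disjoint. Together with the edges $w_nv_{n+1}$ they form a comb with spine $v_0P_0w_0v_1P_1w_1\ldots$ and teeth in~$L$.
\end{proof}

We now prepare the proof of Theorem~\ref{thm:extend}. Let $G$ be any graph and let $U\subset V(G)$. A \emph{pocket} is a set $A\subset V(G)\setminus U$, not necessarily connected, for which $N(A)$ is finite. We call a set of vertices \emph{sparse} if its intersection with every pocket is finite.

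\begin{lemma}\label{lem:sparse}
If $U$ is tough in $G$, then so is every sparse set.
\end{lemma}

\begin{proof}
Let $X\subset V(G)$ be finite. The components of $G-X$ that avoid $U$ together form a pocket, so a sparse set meets only finitely many of them. And $G-X$ has only finitely many other components.
\end{proof}

The next lemma is the main tool for both duality theorems.

\begin{lemma}\label{lem:connector}
If $B$ is sparse and $C$ is a component of $G-B$, then there is a connected sparse set $K\subset V(C)$ with $N(C)\subset N(K)$.
\end{lemma}

\begin{proof}
Take a spanning tree of $C$ with root $r$, and extend it to a tree $T\subset G$ by attaching each vertex of $N(C)$ as a leaf. For $S\subset V(G)$, let $\dc{S}$ consist of $r$ and all the vertices of the paths $rTs$ with $s\in S\cap V(T)$. The set $K:=\dc{N(C)}\cap V(C)$ is connected and satisfies $N(C)\subset N(K)$.

Given a pocket $A$, consider the finite set $S:=(A\cap B)\cup N(A)$. Every vertex $v\neq r$ in $K\cap A$ lies on a path $rTx$ with $x\in N(C)\subset B$. The subpath $vTx$ either ends in $A\cap B$ or leaves $A$ through $N(A)$, so it meets~$S$. Hence $K\cap A$ is a subset of the finite set~$\dc{S}$.
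\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extend}]
If $U$ lies in a tough subgraph $H$ and $X\subset V(G)$ is finite, then each component of $G-X$ that meets $U$ includes one of the finitely many components of $H-X$. So $U$ is tough in~$G$.

Conversely, let $U$ be tough in $G$, and let $W$ be the set of all vertices that lie in no pocket. Then $W$ contains $U$ and is sparse, so it is tough in $G$ by Lemma~\ref{lem:sparse}. Let $\cN$ be the set of the neighbourhoods, finite or infinite, of the components of $G-W$. For each $Y\in\cN$ choose \emph{one} component $C_Y$ with $N(C_Y)=Y$, and let $K_Y\subset V(C_Y)$ be given by Lemma~\ref{lem:connector}. We claim that
\[
H:=G\Big[\,W\cup\bigcup_{Y\in\cN}K_Y\,\Big]
\]
is tough. Note that the sets $K_Y$ span the components of $H-W$, and that the neighbourhood of $K_Y$ in $H$ is~$Y$.

Every vertex $v\in K_Y$ has finite degree in $H$. Indeed, $v$ lies in some pocket $A$. Its neighbours in $H$ lie both in $A\cup N(A)$ and in the sparse set $W\cup K_Y$, and these two sets have finite intersection.

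Deleting a vertex of finite degree creates only finitely many new components. So it suffices to count the components of $H-X$ for finite sets $X\subset W$.

A component of $H-X$ that avoids $W$ is spanned by some $K_Y$ with $Y\subset X$. There are at most $2^{|X|}$ of these.

To count the others, consider a path in $G-X$ between two vertices of~$W$. Whenever it passes through a component $C$ of $G-W$, we can reroute it through $K_{N(C)}$, which is connected, avoids $X$ and sends an edge to every vertex of $N(C)$. This turns the path into a walk in $H-X$. Hence $W$ meets no more components of $H-X$ than of $G-X$, and it meets only finitely many of the latter.
\end{proof}

\section{Star-decompositions}\label{sec:star}

\noindent We turn to the second duality theorem, beginning with the definitions that it needs.

For a finite set $X\subset V(G)$, let $\CC{X}$ be the set of components of $G-X$ whose neighbourhood is all of~$X$. If $\CC{X}$ is infinite, then $X$ is \emph{critical}~\cite{KPcrit}. A \emph{star-decomposition} is a tree-decomposition $(V_t)_t$ whose tree is a star, possibly without leaves. Each leaf $\ell$ induces a separation with sides $V_\ell$ and $\bigcup_{t\neq\ell}V_t$, whose separator is the intersection of $V_\ell$ with the central part.

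The decomposition is \emph{tame} if each of these separations has a finite separator $S$ and there is no $Z\subset S$ such that both sides contain infinitely many components of $G-S$ with neighbourhood exactly~$Z$. A critical vertex set $X$ \emph{lives} in the part $V_\ell$ of a leaf if $V_\ell$ contains $X$ and all but finitely many of the components in~$\CC{X}$. These are the definitions of~\cite{BK4}, spelled out for stars.

\begin{mainresult}\label{thm:star}
\EXO
\begin{enumerate}
\item some star in $G$ attached to $U$ is undominating;
\item there is a tame star-decomposition of $G$ whose central part contains $U$ and in which each critical vertex set of $G$ lives in the part of a leaf.
\end{enumerate}
\end{mainresult}

The set $W$ from Section~\ref{sec:tough} cannot in general serve as the central part. For example, if $U$ is one side of a one-way infinite ladder, then $W=U$, and the other side is a component of $G-W$ with infinite neighbourhood. The following form of the envelope theorem~\cite{KP} supplies a suitable set. We first deduce Theorem~\ref{thm:star} from it and prove it afterwards.

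\begin{theorem}\label{thm:technical}
For every graph $G$ and every $U\subset V(G)$ there is a sparse set $B\supseteq U$ such that all components of $G-B$ have finite neighbourhoods.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
By Lemma~\ref{lem:translate}, we have to show that (ii) holds if and only if $U$ is tough in~$G$.

Suppose that (ii) holds but $U$ meets infinitely many components of $G-X$ for some finite~$X$. Infinitely many of these have the same neighbourhood $Z\subset X$, so they belong to $\CC{Z}$ and $Z$ is critical. The leaf's part in which $Z$ lives then contains infinitely many vertices of~$U$. As $U$ lies in the central part, the separator at this leaf is infinite, a contradiction.

Now let $U$ be tough in $G$, and take $B$ from Theorem~\ref{thm:technical}. By Lemma~\ref{lem:sparse}, $B$ is tough in~$G$. We make $B$ the central part. For each set $Y$ that is the neighbourhood of a component of $G-B$, we add a leaf whose part $V_Y$ consists of $Y$ and all the components of $G-B$ with neighbourhood~$Y$. This is a star-decomposition of $G$, and its separators are the finite sets~$Y$.

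Let $X$ be critical. As $B$ is tough in $G$, all but finitely many $D\in\CC{X}$ avoid~$B$. If $X\subset B$, then each such $D$ is a component of $G-B$ with neighbourhood $X$, so $V_X$ contains $D$ and~$X$. Otherwise $X$ meets a component $C$ of $G-B$. Then each such $D$ lies in $C$, because it sends an edge to every vertex of~$X$. So $V_{N(C)}$ contains $D$ and $N(D)=X$. In both cases, $X$ lives in the part of a leaf.

Finally, suppose that a separation with separator $S$ violates tameness for some $Z\subset S$. Then $Z$ is critical, and each side contains infinitely many members of $\CC{Z}$ that avoid $S$ and hence avoid the other side. But we have just seen that all but finitely many members of $\CC{Z}$ lie in one part, and therefore on one side. So the decomposition is tame.
\end{proof}

It remains to find the set $B$.

\begin{proof}[Proof of Theorem~\ref{thm:technical}]
Call a connected sparse set an \emph{anchor} if it is not a subset of any pocket. By Zorn's lemma there is a maximal collection of disjoint anchors; let $B$ be its union. Since $\{u\}$ is an anchor for every $u\in U$, we have $U\subset B$.

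An anchor that meets a pocket $A$ also meets $N(A)$, because it is connected and does not lie in~$A$. So at most $|N(A)|$ of our disjoint anchors meet $A$, each in a finite set. Thus $B$ is sparse.

Let $C$ be a component of $G-B$, and let $K\subset V(C)$ be given by Lemma~\ref{lem:connector}. By the maximality of our collection, $K$ is not an anchor, so it lies in some pocket~$A$. Hence
\[
N(C)\subset B\cap N(K)\subset (B\cap A)\cup N(A),
\]
and the last set is finite.
\end{proof}

\section{Overview of the duality results}\label{sec:overview}

\noindent We conclude by listing the characterisations proved above. The last item is an addition which shows that one structure can witness both duality theorems.

\begin{NNtheorem}[Undominating stars]
For every connected graph $G$ and every set $U\subset V(G)$, the following are equivalent:
\begin{enumerate}
\item no star in $G$ attached to $U$ is undominating;
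\item $U$ is tough in $G$;
\item $U$ is contained in a tough subgraph of $G$;
\item there is a tame star-decomposition of $G$ whose central part contains $U$ and in which each critical vertex set of $G$ lives in the part of a leaf;
\item there is a star-decomposition as in {\normalfont (iv)} whose separators are connected and whose central part induces a tough subgraph of $G$.
\end{enumerate}
\end{NNtheorem}

\begin{proof}
Only (ii)$\to$(v) remains to be shown. The proof of Theorem~\ref{thm:extend} uses only that $W$ is a sparse superset of $U$ and that every vertex outside $W$ lies in a pocket. The set $B$ from Theorem~\ref{thm:technical} has these properties too, since every component of $G-B$ is a pocket. So we obtain a tough graph $H=G[B\cup\bigcup_Y K_Y]$. Here each $K_Y$ is finite, being a sparse subset of the pocket $V(C_Y)$.

In the star-decomposition from the proof of Theorem~\ref{thm:star}, enlarge the central part from $B$ to $V(H)$. The separators become the finite connected sets $Y\cup K_Y$. The parts of the leaves do not change, so every critical vertex set still lives in one of them, and tameness follows as before.
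\end{proof}

\end{document}
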